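\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[A direct proof of the injectivity of satellite operators]{A direct proof of the injectivity of satellite operators in knot concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A knot $P$ in a solid torus sends each knot $K$ in $S^3$ to a satellite $P(K)$. Cochran, Davis and Ray proved that this operation is injective on $\Z[\frac1n]$-concordance classes when $P$ has winding number $n\neq0$. For strong winding number $\pm1$ they also proved injectivity on topological and exotic concordance classes and, assuming the smooth $4$-dimensional Poincar\'e Conjecture, on smooth concordance classes. We obtain all four statements from a single gluing. To the exterior of a concordance between $P(K_0)$ and $P(K_1)$ we attach $H\times[0,1]$, where $H$ is the exterior of $P$ in $S^1\times S^2$. The knots $K_0$ and $K_1$ cobound a product annulus in the resulting $4$-manifold, and one only has to examine its fundamental group and its Euler characteristic.
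\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \textbf{pattern} is an oriented knot $P$ in the interior of the solid torus $V=S^1\times D^2$. Tying $V$, without twisting, into an oriented knot $K\subset S^3$ carries $P$ to the \textbf{satellite} $P(K)$. Concordant knots have concordant satellites, so $P$ induces a function on concordance classes, its \textbf{satellite operator}. The purpose of this paper is to give a short proof of the theorem of Cochran, Davis and Ray \cite[Theorem 5.1]{CDR} that many of these operators are injective.

The theorem involves four kinds of concordance. Write $I=[0,1]$. By a \textbf{cobordism} we mean a compact, connected, oriented $4$-manifold $W$ whose boundary is identified with $-S^3\sqcup S^3$. A \textbf{concordance in $W$} from $K_0$ to $K_1$ is a properly embedded, locally flat, oriented annulus running from $K_0$ in the first sphere to $K_1$ in the second. Knots modulo concordance form the set
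\begin{itemize}
\item $\C$, if the annulus is smooth and $W$ is diffeomorphic to $S^3\times I$;
\item $\C^{ex}$, if the annulus and $W$ are smooth and $W$ is homeomorphic to $S^3\times I$;
\item $\C^{top}$, if $W$ is homeomorphic to $S^3\times I$;
\item $\C^{\frac1n}$, if the annulus and $W$ are smooth and $W$ is a $\Z[\frac1n]$-homology cobordism.
\end{itemize}
Here $W$ is an \textbf{$R$-homology cobordism} if $H_*(W,S^3;R)=0$ for each boundary sphere.

The \textbf{winding number} of $P$ is its class in $H_1(V)=\Z$. Let $\eta=\{1\}\times\partial D^2$ be the meridian of $V$ and let $U$ be the unknot.

\begin{defn}[{\cite[Definition 1.1]{CDR}}]\label{def:strong}
We say that $P$ has \textbf{strong winding number $\pm1$} when the normal closure of $\eta$ in $\pi_1(S^3-P(U))$ is the whole group.
\end{defn}

\begin{mainthm}[Cochran--Davis--Ray]
Let $P$ be a pattern of winding number $n\neq0$.
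\begin{itemize}
\item[a.] The operator $P$ is injective on $\C^{\frac1n}$.
\end{itemize}
If $P$ has strong winding number $\pm1$, then it is also injective
\begin{itemize}
\item[b.] on $\C^{ex}$,
\item[c.] on $\C^{top}$, and
\item[d.] on $\C$, provided that $S^4$ has only one smooth structure up to diffeomorphism.
\end{itemize}
\end{mainthm}

The idea is as follows. Let $M$ be the exterior of $P$ in $V$. The exterior of a concordance from $P(K_0)$ to $P(K_1)$ has a copy of $M$ at each end. We join these two copies by $M\times I$ and fill the remaining hole with $V\times I$. The core of $V\times I$ is then a concordance from $K_0$ to $K_1$, and the gluing creates no new generators of the fundamental group.

We know of two earlier proofs. The original one \cite{CDR} uses connected sums and an auxiliary pattern to reduce to the case in which $P(U)$ is slice and one companion is trivial. It then refines a construction of Cochran, Franklin, Hedden and Horn \cite{CFHH}, using Kirby calculus, to get a homology cobordism between zero-framed surgeries, from which it recovers a slice disk. The metric generalization of Cochran and Harvey \cite{CH} takes the same route. The second proof, by Davis and Ray \cite[Section 2]{DR}, is the closest to ours. They regard $M$ as an element of a variant of Levine's group of homology cylinders \cite{Lev}, embed each concordance set in a set of classes of knots in homology spheres, and show that the group acts on the larger set, extending the satellite operation. Injectivity follows because $M$ has an inverse.

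The use of $M\times I$ to cancel two copies of $M$ is taken from \cite{Lev,DR}, where it is the reason that inverses exist, and our proof can be viewed as a shortcut through that of Davis and Ray. Written out, their argument stacks three cobordisms along two auxiliary homology spheres, and it requires control of the homology and the fundamental group of each. Our contribution is to attach $M\times I$ just once, directly to the given concordance exterior, and to examine only the final manifold. Its ends are $3$-spheres, so one surjection of fundamental groups and an Euler characteristic suffice. We need no knots in homology spheres, homology cylinders, group actions, zero-framed surgeries, Kirby calculus or connected sums. As in both earlier proofs, the work of Freedman and Quinn enters in order to recognize $S^3\times I$ and to provide topological tubular neighborhoods.

Sections~\ref{sec:patterns} and~\ref{sec:cobordisms} fix notation and supply proofs of some standard facts. The argument itself is in Section~\ref{sec:proof}. Section~\ref{sec:questions} raises two questions.

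\section{Satellite knots and pattern exteriors}\label{sec:patterns}

Let $T=\partial V$, let $\lambda=S^1\times\{1\}$ be the longitude of $V$, and let $c=S^1\times\{0\}$ be its core. Fix a pattern $P$ of winding number $n$ and a parametrized closed tubular neighborhood $N\subset\operatorname{int}V$ of $P$, with meridian $\mu\subset\partial N$. The \textbf{pattern exterior} $M=V-\operatorname{int}N$ is connected and has boundary $T\sqcup\partial N$.

For a knot $K$, identify the boundary of its exterior $E(K)$ with $T$ so that $\eta$ is the meridian and $\lambda$ is the Seifert longitude. Then, as oriented pairs,
\begin{equation}\label{eq:satellite}
(E(K)\cup_T V,\;c)=(S^3,K)\qquad\text{and}\qquad(E(K)\cup_T V,\;P)=(S^3,P(K)).
\end{equation}
The second equation is the definition of $P(K)$. It shows that $E(P(K))=E(K)\cup_T M$.

\begin{lem}\label{lem:pattern}\leavevmode
\begin{enumerate}
\item In $H_1(M)$ we have $\eta=n\mu$.
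\item There is a framing of $P$ which gives the Seifert framing of $P(K)$ for every $K$.
\item If $P$ has strong winding number $\pm1$, then $\eta$ and $\lambda$ normally generate $\pi_1(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), puncture a meridional disk of $V$ at its transverse intersections with $P$. For (2), the kernel of $H_1(M)\to H_1(V)$ is generated by $\mu$, so some longitude of $P$ is homologous in $M$ to $n\lambda$. Since $\lambda$ bounds in $E(K)$, this longitude bounds in $E(P(K))$. For (3), $E(U)$ is a solid torus with meridian $\lambda$, so $\pi_1(S^3-P(U))=\pi_1(M)/\ncl{\lambda}$.
\end{proof}

From now on $N$ is parametrized using the framing in (2).

\section{Concordances and cobordisms between $3$-spheres}\label{sec:cobordisms}

The two lemmas of this section are well known, and neither involves satellites.

\begin{lem}\label{lem:framing}
A concordance $A$ in a $\Q$-homology cobordism $W$ has a tubular neighborhood $S^1\times D^2\times I$ which restricts to any prescribed Seifert-framed tubular neighborhoods of its two ends.
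\end{lem}

\begin{proof}
A proper locally flat surface in a $4$-manifold has a normal vector bundle extending a given one on its boundary \cite[Section 9.3]{FQ}. In the smooth case we take the smooth normal bundle. The obstruction to extending the two Seifert framings over $A$ is a relative Euler number. It equals the self-intersection number of the closed surface obtained by capping $A$ with Seifert surfaces, which is zero because $H_2(W;\Q)=0$.
\end{proof}

Replacing $A$ by $P\times I$ inside this neighborhood shows that $P$ is well defined on each of the four sets of concordance classes.

For the second lemma we quote three classical theorems.
\begin{itemize}
\item A closed, simply connected topological $4$-manifold with $H_2=0$ is homeomorphic to $S^4$ (Freedman \cite{Fr}).
\item Removing the interiors of two disjoint, locally flat $4$-balls from $S^4$ leaves a manifold homeomorphic to $S^3\times I$ (the Schoenflies and annulus theorems \cite{Br,Qu}).
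\item Two orientation-preserving smooth embeddings of $B^4$ in the interior of a connected, oriented, smooth $4$-manifold differ by a compactly supported diffeomorphism (the disk theorem \cite{Pa}).
\end{itemize}

\begin{lem}\label{lem:recognition}
Let $Y$ be a cobordism with $\chi(Y)=0$, and let $R$ be a subring of $\Q$.
\begin{enumerate}
\item If $H_1(Y;R)=0$, then $Y$ is an $R$-homology cobordism.
\item If $\pi_1(Y)=1$, then $Y$ is homeomorphic to $S^3\times I$. If moreover $Y$ is smooth and $S^4$ has only one smooth structure, then $Y$ is diffeomorphic to $S^3\times I$ relative to the boundary.
\end{enumerate}
\end{lem}

\begin{proof}
Cap off $Y$ with two balls to get a closed oriented manifold $\Sigma$ with $\chi(\Sigma)=2$. In case (1) we have $H_1(\Sigma;R)=0$. By duality and universal coefficients, $H_3(\Sigma;R)=0$ and $H_2(\Sigma;R)$ is free, of rank $\chi(\Sigma)-2=0$. Thus $Y$ together with either one of the balls is $R$-acyclic, and excising that ball gives (1).

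In case (2), taking $R=\Z$ gives $H_2(\Sigma)=0$, so $\Sigma$ is homeomorphic to $S^4$ and $Y$ to $S^3\times I$. Under the further hypotheses $\Sigma$ is diffeomorphic to $S^4$, and the disk theorem moves the two balls, one after the other, into standard position.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{thm}[Cochran--Davis--Ray]\label{thm:main}
Let $P$ be a pattern of winding number $n\neq0$.
\begin{itemize}
\item[a.] The operator $P$ is injective on $\C^{\frac1n}$.
\end{itemize}
If $P$ has strong winding number $\pm1$, then it is also injective
\begin{itemize}
\item[b.] on $\C^{ex}$,
\item[c.] on $\C^{top}$, and
\item[d.] on $\C$, provided that $S^4$ has only one smooth structure up to diffeomorphism.
\end{itemize}
\end{thm}

\begin{proof}
Let $A\subset W$ be a concordance of the relevant kind from $P(K_0)$ to $P(K_1)$. In every case $W$ is a $\Q$-homology cobordism. By Lemmas~\ref{lem:pattern}(2) and~\ref{lem:framing}, $A$ has a tubular neighborhood $N\times I$ whose end $N\times\{i\}$ is identified by the identity map with $N\subset E(K_i)\cup_T V$. Let $X$ be the closure of $W-(N\times I)$. Then
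\[
\partial X=E(K_0)\cup D\cup E(K_1),\qquad\text{where}\quad D=(M\times\{0\})\cup(\partial N\times I)\cup(M\times\{1\}).
\]
Take a second copy $V'$ of $V$, with core $c'$, and form $H=M\cup_T V'$ using the identity of $T$. (This is the exterior of $P$ in $V\cup_T V'=S^1\times S^2$.) Since $\partial H=\partial N$,
\[
\partial(H\times I)=(V'\times\{0\})\cup D\cup(V'\times\{1\}).
\]
Glue the two $4$-manifolds along $D$:
\[
W'=X\cup_D(H\times I).
\]
As $D$ is connected, the orientation of $X$ extends over $W'$. The boundary components of $W'$ are $E(K_i)\cup_T(V'\times\{i\})$ for $i=0,1$. By \eqref{eq:satellite}, the $i$th one is $S^3$, and in it $c'\times\{i\}$ is the oriented knot $K_i$. These spheres are oriented as in $\partial W$, since $E(K_i)$ is unchanged. Hence $W'$ is a cobordism and
\[
c'\times I\ \text{ is a concordance in $W'$ from $K_0$ to $K_1$.}
\]
If $W$ and $A$ are smooth then, after rounding corners, so are $W'$ and $c'\times I$. It remains to show that $W'$ is of the same kind as $W$, for which we use Lemma~\ref{lem:recognition}.

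Each of $N$, $\partial N\times I$, $H$ and $D$ is a compact $3$-manifold bounded by tori, and so has Euler characteristic zero. Therefore
\[
\chi(W')=\chi(X)=\chi(W)=0.
\]

Identify $M$ with $M\times\{0\}\subset D$. Since $H$ is a Dehn filling of $M$, the map $\pi_1(M)\to\pi_1(H)$ is onto, and hence so is $\pi_1(D)\to\pi_1(H\times I)$. By van Kampen's theorem $\pi_1(X)\to\pi_1(W')$ is onto. The same theorem, applied to $W=X\cup(N\times I)$, gives $\pi_1(W)=\pi_1(X)/\ncl{\mu}$. We obtain a surjection
\begin{equation}\label{eq:onto}
\pi_1(W)\twoheadrightarrow\pi_1(W')/\ncl{\mu}.
\end{equation}
Moreover $\eta$ and $\lambda$ are null-homotopic in $W'$, because $T\times\{0\}$ lies in a boundary $3$-sphere.

For part a, let $R=\Z[\frac1n]$. Since $H_1(W;R)=0$, \eqref{eq:onto} shows that $\mu$ generates $H_1(W';R)$. But $n\mu=\eta=0$ in this module by Lemma~\ref{lem:pattern}(1), and $n$ is a unit. So $H_1(W';R)=0$, and Lemma~\ref{lem:recognition}(1) gives $K_0=K_1$ in $\C^{\frac1n}$.

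For parts b, c and d we have $\pi_1(W)=1$, so \eqref{eq:onto} shows that $\mu$ normally generates $\pi_1(W')$. But $\mu$ lies in the normal closure of $\eta$ and $\lambda$ by Lemma~\ref{lem:pattern}(3). So $\pi_1(W')=1$, and Lemma~\ref{lem:recognition}(2) gives $K_0=K_1$ in $\C^{ex}$, $\C^{top}$ or $\C$, respectively.
\end{proof}

\section{Further questions}\label{sec:questions}

\begin{itemize}
\item[1.] Suppose that $A$ is smooth, $W$ is the standard $S^3\times I$, and $P$ has strong winding number $\pm1$. When is $W'$ standard?

The hypothesis of part d is applied only to the homotopy sphere obtained by capping off $W'$. Whenever that one sphere is diffeomorphic to $S^4$, the knots $K_0$ and $K_1$ are smoothly concordant, whether or not exotic $4$-spheres exist.

\item[2.] Can the word ``strong'' be omitted from parts b and c?

The construction of $W'$, the equality $\chi(W')=0$ and the surjection \eqref{eq:onto} hold for every pattern. If $n=\pm1$ and $\pi_1(W)=1$, they show that $W'$ is a $\Z$-homology cobordism whose fundamental group is normally generated by $\mu$. It would be enough to choose the concordance so that $\mu$ is null-homotopic in $W'$.
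\end{itemize}

\end{document}
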